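# A short proof that M, B and Co₁ are recognisable by their prime graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Popiel proved, with the help of GAP and Magma, that the Monster, the Baby Monster and the first Conway group are determined by their prime graphs. We give a short proof that needs no machine computation. The Baby Monster is settled by a Frobenius subgroup $5^3{:}31$. For $\mathrm{Co}_1$ and the Monster, we replace elements of order $23$ and $41$ by elements of order $21$ and $40$, which can be handled inside a centraliser.

## 1. Introduction

The *prime graph* $\Gamma(G)$ of a finite group $G$ has as vertices the primes dividing $|G|$. Distinct primes $p,q$ are adjacent if $G$ has an element of order $pq$.

**Theorem 1** (Lee–Popiel [9]). *Let $S$ be $\mathrm M$, $\mathrm B$ or $\mathrm{Co}_1$. If $G$ is a finite group with $\Gamma(G)=\Gamma(S)$, then $G\cong S$.*

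### Previous work

The starting point, both in [9] and here, is an earlier theorem of Hagie. We quote it in the form used in [9], writing $F(G)$ for the Fitting subgroup.

**Hagie's theorem** [6, Theorem 3]. *Under the hypotheses of Theorem 1, $G/F(G)\cong S$, and $F(G)$ is a $3$-group, a $2$-group or a $\{2,3\}$-group, respectively.*

The problem left open by Hagie and solved in [9] is to show that $F(G)=1$. The proof in [9] is the only one I know of, and the sequel [10] refers to it for this result. It uses:

- the Brauer characters of $\mathrm{Co}_3$, $(\mathrm A_7\times \mathrm L_2(7)){:}2$, $\mathrm O_8^-(3)$, $\mathrm L_2(31)$, $[2^{30}].\mathrm L_5(2)$, $47{:}23$ and $2^{1+22}.\mathrm{Co}_2$, together with class fusions;
- three linear systems, of sizes $8\times16$, $6\times8$ and $9\times13$;
- a Magma computation of conjugacy classes in $3^8.\mathrm O_8^-(3).2$.

### What is new

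We give a new proof that $F(G)=1$, by proving the following statement directly.

**Theorem 2.** *Let $(S,r)$ be $(\mathrm B,31)$, $(\mathrm{Co}_1,23)$ or $(\mathrm M,41)$. Let $V\ne0$ be a finite-dimensional $S$-module over any field. Then every element of order $r$ in $S$ fixes a nonzero vector of $V$.*

The proof uses none of the Brauer tables, linear systems or computations listed above, and no result of [9]. Besides standard ATLAS facts, its only tabulated input is the $2$-modular degrees of $\mathrm M_{24}$ and three rows of its decomposition matrix. For $\mathrm B$, the single prime $31$ suffices, whereas [9] uses both $31$ and $47$.

Several ingredients are borrowed. The reduction to modules is standard; [9] follows Kondrat'ev in using it. Lemma 3 is the classical argument for Frobenius groups (compare [4, Theorem 3.4.4]), and [9] already applies that argument to $2^{11}{:}23<\mathrm{Co}_1$. The subgroup $3^8.\mathrm O_8^-(3)$ of $\mathrm M$ is also used in [9], as is an overgroup of $7\times\mathrm L_2(7)$ in $\mathrm{Co}_1$. Detecting fixed vectors through the weight zero is a standard technique; see [5].

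We use ATLAS notation [3]. Facts about simple groups quoted without a reference are from [3]. In each case of Theorem 2, the prime $r$ divides $|S|$ exactly once and is an isolated vertex of $\Gamma(S)$.

### Theorem 2 implies Theorem 1

Suppose that $F=F(G)\neq1$. Choose a prime $p$ dividing $|Z(F)|$, and put
$$V=\{v\in Z(F):v^p=1\}.$$
By Hagie's theorem, $p\in\{2,3\}$ and $V$ is a nonzero $\mathbb F_p$-module for $G/F\cong S$. An element $g\in G$ of order $r$ maps to an element of order $r$ in $S$. By Theorem 2, it centralises some $1\ne v\in V$. Then $gv$ has order $pr$, although $r$ is isolated in $\Gamma(G)$. Hence $F=1$ and $G\cong S$. ∎

The rest of the paper proves Theorem 2. Extending scalars does not change the dimension of a fixed space, so we assume that the field $k$ is algebraically closed. We may assume that $S$ acts nontrivially on $V$, and hence faithfully. By Sylow's theorem, it suffices to treat one element $g$ of order $r$. We write $C_V(x)$ for the fixed space of an element $x$.

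## 2. Orbit sums and the Baby Monster

Let $A$ be an abelian normal subgroup of a finite group $X$, with $|A|$ invertible in $k$. Every $kX$-module $W$ is the direct sum of its weight spaces
$$W_\lambda=\{w\in W: aw=\lambda(a)w\text{ for all }a\in A\},\qquad \lambda\in\operatorname{Hom}(A,k^\times),$$
and $X$ permutes these spaces.

**Lemma 3.** *Let $x\in X$. Suppose that $W_\lambda\neq0$ and that the stabiliser of $\lambda$ in $\langle x\rangle$ acts trivially on $W_\lambda$. Then $C_W(x)\neq0$.*

*Proof.* Let $m$ be the length of the $\langle x\rangle$-orbit of $\lambda$, and take $0\ne w\in W_\lambda$. Then $x^mw=w$, so $x$ fixes $w+xw+\dots+x^{m-1}w$. This vector is nonzero because its summands lie in distinct weight spaces. ∎

Suppose that $g$ normalises an elementary abelian $\ell$-subgroup $A\ne1$ of $S$, where $\ell\ne r$ and $\ell\neq\operatorname{char}k$. Since $r$ is isolated, $C_A(g)=1$. Thus $[A,g]=A$, and $g$ fixes no nontrivial character of $A$. Some nontrivial character of $A$ occurs in the faithful module $V$. As $g$ has prime order, Lemma 3 gives $C_V(g)\ne0$.

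Each subgroup in the following table has order divisible by $r$, and so supplies such a pair $A,g$.

| $S$ | $r$ | subgroup of $S$ | $A$ | characteristics covered |
|---|---|---|---|---|
| $\mathrm B$ | $31$ | $5^3.\mathrm L_3(5)$ | $5^3$ | all but $5$ |
| $\mathrm B$ | $31$ | $2^5.\mathrm L_5(2)<\mathrm{Th}$ | $2^5$ | all but $2$ |
| $\mathrm{Co}_1$ | $23$ | $2^{11}{:}\mathrm M_{24}$ | $2^{11}$ | all but $2$ |
| $\mathrm M$ | $41$ | $3^8.\mathrm O_8^-(3)$ | $3^8$ | all but $3$ |

This proves Theorem 2 for $\mathrm B$. It remains to treat $\mathrm{Co}_1$ in characteristic $2$ and $\mathrm M$ in characteristic $3$.

## 3. The Conway group in characteristic 2

Let $\mathrm M_{24}<\mathrm{Co}_1$ be the group of coordinate permutations of the Leech lattice. Choose $g,h\in\mathrm M_{24}$ of orders $23$ and $21$, and suppose that $C_V(g)=0$. We obtain a contradiction by comparing $C_V(h)$ with $C_V(h^3)$ in two ways.

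### Inside $\mathrm M_{24}$

The irreducible $2$-modular Brauer characters of $\mathrm M_{24}$, named by their degrees, are
$$1,\ 11,\ \overline{11},\ 44,\ \overline{44},\ 120,\ 220,\ \overline{220},\ 252,\ 320,\ \overline{320},\ 1242,\ 1792,$$
where a bar denotes complex conjugation. There are ordinary irreducible characters of degrees $23$, $45$ and $231$ that decompose as
$$\chi_{23}=1+11+\overline{11},\qquad \chi_{45}=1+44,\qquad \chi_{231}=11+220. \tag{1}$$
See [8] for these facts, which go back to James [7].

The subgroup $23{:}11$ permutes the nontrivial characters of $\langle g\rangle$ in orbits of length $11$. Since $g$ has no eigenvalue $1$ on $V$, every $\mathrm M_{24}$-composition factor of $V$ has dimension divisible by $11$. The dimension is therefore $11$, $44$ or $220$.

For a character $\varphi$, let $d(\varphi)$ be the triple of its averages over $\langle g\rangle$, $\langle h^3\rangle$ and $\langle h\rangle$. These averages are the dimensions of the three fixed spaces. They are additive in $\varphi$ and unchanged by complex conjugation. The element $h^7$ lies in class 3B, and the ordinary character table gives:

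| | 1A | 3B | 7A, 7B | 21A, 21B | 23A, 23B | $d$ |
|---|---|---|---|---|---|---|
| $\chi_{23}$ | $23$ | $-1$ | $2$ | $-1$ | $0$ | $(1,5,1)$ |
| $\chi_{45}$ | $45$ | $3$ | $\frac{-1\pm\sqrt{-7}}2$ | $\frac{-1\pm\sqrt{-7}}2$ | $-1$ | $(1,6,2)$ |
| $\chi_{231}$ | $231$ | $0$ | $0$ | $0$ | $1$ | $(11,33,11)$ |

By (1),
$$d(11)=(0,2,0),\qquad d(44)=(0,5,1),\qquad d(220)=(11,31,11).$$
Thus no factor has dimension $220$. If there are $m$ factors of dimension $11$ and $n$ of dimension $44$, then
$$\dim C_V(h^3)=2m+5n,\qquad \dim C_V(h)=n. \tag{2}$$

### Inside the centraliser of $h^3$

The group $\mathrm{Co}_1$ has two classes of elements of order $7$. Those in 7A fix no nonzero vector of the Leech lattice, and those in 7B have centraliser $7\times\mathrm L_2(7)$; see [3, 11]. The coordinate permutation $h^3$ fixes a nonzero lattice vector, so it lies in 7B. Hence $C_V(h^3)$ is a module for a subgroup $\mathrm L_2(7)$ that contains the element $h^7$ of order $3$.

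In characteristic $2$, the irreducible modules for $\mathrm L_2(7)\cong\mathrm{SL}_3(2)$ are the trivial module, the natural module, its dual and the Steinberg module. They have dimensions $1,3,3,8$, and an element of order $3$ has fixed spaces of dimensions $1,1,1,2$ on them. So $h^7$ fixes at least a quarter of the dimension of every composition factor of $C_V(h^3)$. Since $h^7$ has odd order, it follows that
$$4\dim C_V(h)\ \ge\ \dim C_V(h^3).$$
By (2), this says $4n\ge 2m+5n$. Hence $m=n=0$, contrary to $V\neq0$. ∎

## 4. The Monster in characteristic 3

We use the following standard facts [2, 3].

- **(M1)** The group $\mathrm M$ has two classes of involutions, 2A and 2B. A product of two elements of 2A has order at most $6$.
- **(M2)** If $z\in\mathrm{2B}$, then $C_{\mathrm M}(z)=Q.\mathrm{Co}_1$, where $Q=2^{1+24}$ is extraspecial with centre $\langle z\rangle$. The group $Q$ contains an $\mathrm M$-conjugate $z'\ne z$ of $z$.
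- **(M3)** As a $\mathrm{Co}_1$-module, $Q/\langle z\rangle$ is the Leech lattice modulo $2$. It has an invariant nondegenerate quadratic form, so it is self-dual. Every orbit on its nonzero vectors has length at least $98280$.

**Lemma 4.** *If $x\in\mathrm M$ has order $40$ and $z=x^{20}$ lies in 2B, then $C_V(x)\ne0$.*

*Proof.* We apply Lemma 3 with
$$X=C_{\mathrm M}(z)/\langle z\rangle,\qquad A=Q/\langle z\rangle,\qquad W=C_V(z).$$
We regard characters of $A$ as taking values in $\{\pm1\}\subset\mathbb R$.

*Step 1: a nontrivial character of $A$ occurs in $W$.* Otherwise $C_V(z)\subseteq C_V(z')$, and equality holds because $z$ and $z'$ are conjugate. In odd characteristic, commuting involutions with the same fixed space act identically. This contradicts faithfulness.

Let $\Omega$ be the $\mathrm{Co}_1$-orbit of such a character. Then $W_\lambda\ne0$ for all $\lambda\in\Omega$, and $|\Omega|\ge98280$ by (M3).

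*Step 2: if $E\le A$ and $|E|\le8$, then every character $\mu$ of $E$ extends to a member of $\Omega$.* Put
$$f(a)=\frac1{|\Omega|}\sum_{\lambda\in\Omega}\lambda(a)\qquad(a\in A).$$
Orthogonality gives $\sum_{a\in A}f(a)^2=2^{24}/|\Omega|$. The function $f$ is constant on $\mathrm{Co}_1$-orbits, so (M3) gives
$$|f(a)|\le \frac{2^{12}}{98280}<\frac17\qquad(a\ne1).$$
The proportion of $\lambda\in\Omega$ that extend $\mu$ is $|E|^{-1}\sum_{a\in E}\mu(a)f(a)$. This is positive, because the identity contributes $1$ to the sum and there are at most seven other terms.

*Step 3: choice of $\lambda$.* The image $\bar x$ of $x$ in $X$ has order $20$. Write $\langle\bar x\rangle\cap A=\langle c\rangle$, where $c^2=1$. The image of $\langle \bar x\rangle$ in $\mathrm{Co}_1$ is cyclic of order $10$ or $20$. Let $s$ and $t$ be elements of orders $2$ and $5$ in it.

On an orthogonal group in characteristic $2$, the map $u\mapsto\operatorname{rank}(u-1)\bmod 2$ is a homomorphism, the Dickson invariant. It is trivial on the perfect group $\mathrm{Co}_1$, so $|[A,s]|\ge4$. Also $|[A,t]|\ge16$, since $2$ has order $4$ modulo $5$. We can therefore choose
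$$a\in[A,s]\setminus\langle c\rangle,\qquad b\in[A,t]\setminus\langle c,a\rangle.$$
By Step 2, applied to $E=\langle c,a,b\rangle$, there is $\lambda\in\Omega$ with
$$\lambda(c)=1,\qquad\lambda(a)=\lambda(b)=-1.$$
This character is nontrivial on $[A,s]$ and on $[A,t]$, so neither $s$ nor $t$ fixes it. Its stabiliser in $\langle\bar x\rangle$ is therefore $\langle c\rangle$, which acts trivially on $W_\lambda$. Lemma 3 now applies. ∎

**Lemma 5.** *Let $U$ be an irreducible $k\mathrm{SL}_2(81)$-module. If an element of order $80$ has eigenvalue $1$ on $U$, then so does every element of order $41$.*

*Proof.* By Brauer and Nesbitt [1] (the rank one case of Steinberg's tensor product theorem),
$$U\cong\bigotimes_{i=0}^3\operatorname{Sym}^{a_i}(k^2)^{(3^i)},\qquad a_i\in\{0,1,2\},$$
where the superscripts $(3^i)$ denote Frobenius twists. A semisimple element with eigenvalues $\xi^{\pm1}$ on $k^2$ thus has eigenvalues $\xi^w$ on $U$, where $w$ runs through the weights
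$$w=e_0+3e_1+9e_2+27e_3,\qquad e_i\in\{a_i,a_i-2,\dots,-a_i\}.$$
Every weight satisfies $|w|\le80$, so by hypothesis one of $0,\pm80$ is a weight. If $\pm80$ is a weight, then all $a_i=2$, and $0$ is a weight too. So $0$ is a weight in either case, and every semisimple element has eigenvalue $1$. ∎

### Completion of the proof

The group $\mathrm O_8^-(3)$ contains $\Omega_4^-(9)\cong\mathrm L_2(81)$. Let $H=3^8.\mathrm L_2(81)$ be its preimage in $3^8.\mathrm O_8^-(3)<\mathrm M$. An element of order $80$ in $\mathrm{SL}_2(81)$ maps to an element of order $40$ in $\mathrm L_2(81)$. Lift the latter to $x\in H$ of order $40$, and choose $g\in H$ of order $41$.

All involutions of $\mathrm L_2(81)$ are conjugate, and this group contains a dihedral group of order $82$. Hence some product of two $H$-conjugates of $x^{20}$ has order divisible by $41$. By (M1), $x^{20}$ lies in 2B.

By Lemma 4, $x$ has eigenvalue $1$ on $V$, and hence on some $H$-composition factor $U$ of $V$. Since $\operatorname{char}k=3$, the normal subgroup $3^8$ acts trivially on $U$. So $U$ is an irreducible module for $\mathrm L_2(81)$, and thus for $\mathrm{SL}_2(81)$. By Lemma 5, $g$ has eigenvalue $1$ on $U$, and hence on $V$.

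This completes the proof of Theorem 2, and so of Theorem 1. ∎
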